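# Counting reduced words is #P-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that counting the reduced words of a permutation is #P-complete, and that so is counting its reduced pipe dreams. Both reductions use a single query. The main step shows that the number of satisfying assignments of any Boolean circuit is congruent, modulo any prescribed power $q^t$, to a Littlewood–Richardson coefficient of polynomial size. In particular, the parity of Littlewood–Richardson coefficients is ⊕P-complete for unary input. The construction starts from the two descriptions of a power sum that Morrison and Sottile used to prove their Murnaghan–Nakayama rule for Schubert polynomials.

## 1. Introduction

For $w\in S_n$, let $R(w)$ be the number of reduced words of $w$. Let $\Upsilon(w)=\mathfrak S_w(1,1,\dots)$, where $\mathfrak S_w$ is the Schubert polynomial. This is the number of reduced pipe dreams of $w$, and also the degree of its matrix Schubert variety [KM].

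Permutations are given in one-line notation and partitions in unary. The functions $R$ and $\Upsilon$ and the Littlewood–Richardson (LR) coefficients $c^\lambda_{\mu\nu}$ then lie in #P. A *one-query* (or *metric*) reduction is a polynomial-time reduction that calls its oracle once. We write $\#C$ for the number of satisfying assignments of a Boolean circuit $C$.

### Previous results

Stanley [St] and Edelman and Greene [EG] expressed $R(w)$ as a positive sum of numbers of standard tableaux. Monical, Pankow and Yong [MPY] showed that this sum typically has exponentially many terms. Samuel [Sa] proved that counting reduced words is #P-complete when arbitrary Coxeter groups are allowed. Dittmer and Pak [DP] proved that counting the *elements* of the weak order interval below $w\in S_n$ is #P-complete.

The number $R(w)$ counts the *maximal chains* of that interval, and its complexity has remained open; see [DP, MPY]. Algorithms for $\Upsilon$ are studied in [APP]. I know of no earlier hardness result for either function.

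Narayanan [N] proved that LR coefficients are #P-hard for binary input. Pak and Panova [PP, Conjecture 8.1] conjectured the same for unary input. The two strongest results are recent.

* Panova [Pa] proved this conjecture under polynomial-time **Turing** reductions. I rely on the accounts of her preprint in [HY, LP].
* Hodges and Yin [HY] constructed Schubert structure constants of **flag varieties** congruent to #SAT modulo $2^t$. This gives one-query hardness and ⊕P-completeness for those constants. Their inputs are not Grassmannian.

Neither result is used below.

### New results

**Theorem 1.** *The functions $R$ and $\Upsilon$ are #P-complete under one-query reductions. For $R$, this holds even on separable permutations, that is, those avoiding $2413$ and $3142$.*

**Theorem 2.** *Given a Boolean circuit $C$ and integers $q\ge2$, $t\ge1$ in unary, one can compute in polynomial time partitions $\lambda,\mu,\nu$, written in unary, with*
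$$c^\lambda_{\mu\nu}\equiv \#C \pmod{q^t}.$$
*The same holds with a symmetric group character value $\chi^\alpha(\rho)$, for given $\alpha,\rho$, in place of $\#C$.*

**Corollary 3.** *Unary LR coefficients are #P-complete under one-query reductions. For each fixed $q\ge2$, deciding whether $c^\lambda_{\mu\nu}\not\equiv0\pmod q$ is $\mathrm{Mod}_q\mathrm P$-complete under many-one reductions. In particular, their parity is ⊕P-complete.*

Thus Panova's theorem holds with one query, and the Hodges–Yin congruence holds already on Grassmannians and for every base $q$. The congruence cannot be replaced by an equality unless P = NP, since positivity of LR coefficients is decidable in polynomial time [MNS].

Modulo a fixed prime, reduced words behave differently.

**Theorem 4.** *For each fixed prime $q$, the residue $R(w)\bmod q$ for $w\in S_n$ is computable in time $n^{O(\log n)}$.*

### The method and its sources

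Morrison and Sottile [MS] use two descriptions of the power sum $p_r$. As $\sum x_i^r$, it acts on one variable at a time. As an alternating sum of hook Schur functions, it is accessible to Pieri rules. We use the first description to encode Boolean choices, and the second to turn those choices into signed flows (§2). We then remove the signs modulo $q^t$ (§3). Finally, rim hooks of prime size isolate one Schur coefficient inside $R$ or $\Upsilon$ (§4).

Several other ideas are borrowed. Products of power sums encode packing problems in [IPP]. Divisibility is used to discard unwanted terms in [BW] and [HY]. The construction in §3 was suggested by Derksen and Weyman's realization of dimensions of quiver semi-invariants as LR coefficients [DW], although our proof is direct.

Notation and standard identities for symmetric functions follow [M1].

## 2. Power sums as signed flows

Let $M=(m_{ij})_{1\le i<j\le n}$ be an array of integers of either sign, and let $a\in\mathbb Z^n$ have sum zero. Define
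$$\Phi(M,a)=[x^a]\prod_{i<j}(1-x_j/x_i)^{-m_{ij}},$$
where the product is expanded as a power series in the ratios $x_{i+1}/x_i$. For $M\ge0$, this counts integer flows on the acyclic graph with $m_{ij}$ edges from $i$ to $j$. We call the indices *vertices*.

The hook identities [MS, (2.1), (2.2)] are
$$s_{(r-i,1^i)}=\sum_{l=0}^{i}(-1)^{i-l}e_lh_{r-l},\qquad p_r=\sum_{i=0}^{r-1}(-1)^is_{(r-i,1^i)}.$$
Substitute the first into the second and add $\sum_{l=0}^r(-1)^le_lh_{r-l}=0$. For $r\geq1$, this gives
$$p_r=\sum_{l=0}^r(-1)^l(r-l+1)\,e_lh_{r-l}.\tag{1}$$
Equivalently, for a finite set $X$ of variables and two new variables $z,z'$,
$$p_r(X)=[z^{-r}(z')^0]\ \frac1{(1-z'/z)^2}\prod_{x\in X}\frac{1-x/z}{1-x/z'}.\tag{2}$$
Indeed, the term $(-1)^le_lz^{-l}$ of the numerator must be paired with $(r-l+1)(z'/z)^{r-l}$ and with $h_{r-l}(z')^{-(r-l)}$.

**Lemma 5.** *Given $C$, one can compute in polynomial time an array $M$ with entries in $\{-1,0,1,2\}$ and a vector $a$, written in unary, such that $\Phi(M,a)=\#C$. The same holds for $\chi^\alpha(\rho)$.*

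*Proof.* We may assume that all gates are NAND gates and that every input feeds a gate. For a gate with inputs $\xi,\xi'$ and output $\zeta$, introduce a new variable $\eta$ and the equation
$$\xi+\xi'+2\zeta+\eta=3.$$
For each $\xi,\xi'\in\{0,1\}$, it has exactly one solution $(\zeta,\eta)\in\{0,1\}^2$, and there $\zeta=\mathrm{NAND}(\xi,\xi')$. Add an equation setting the output of $C$ to $1$.

Thus $\#C$ is the number of $0/1$ solutions of a system $\sum_v u_{cv}\xi_v=b_c$. Its coefficients are bounded nonnegative integers, and $d_v:=\sum_cu_{cv}\ge1$ for all $v$.

Take variables $x_0$, $x_c$ for each equation, and $x'_v$ for each unknown. Consider
$$\prod_v\Big(p_{d_v}(x'_v,x_0)\prod_{c:\,u_{cv}>0}p_{u_{cv}}(x'_v,x_c)\Big).\tag{3}$$
The coefficient of $(x'_v)^{d_v}$ in the factor indexed by $v$ is $x_0^{d_v}+\prod_cx_c^{u_{cv}}$. These two terms represent $\xi_v=0$ and $\xi_v=1$. Hence $\#C$ is the coefficient in (3) of
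$$x_0^{\sum d_v-\sum b_c}\prod_cx_c^{b_c}\prod_v(x'_v)^{d_v}.$$

Replace each power sum by (2), using its own pair $z,z'$. Order the variables so that all the pairs come first, with each $z$ before its $z'$. The coefficient now has the form $\Phi(M,a)$.

For characters, make the same replacement in Frobenius's formula
$$\chi^\alpha(\rho)=[x^\alpha]\ p_\rho(x)\prod_{i<j}(1-x_j/x_i),$$
with one variable for each part of $\alpha$. ∎

From now on, put $B=1+\sum_i|a_i|$. When $x^a$ is written in the ratios $x_{i+1}/x_i$, its exponents are the sums $\sum_{j>i}a_j$. All of these are less than $B$.

**Lemma 6.** *If $M\equiv M'\pmod{q^{t+B}}$ entrywise, then $\Phi(M,a)\equiv\Phi(M',a)\pmod{q^t}$.*

*Proof.* Suppose that $q^{t+B}\mid m$ and $1\le u<B$. We have $u\binom mu=m\binom{m-1}{u-1}$, and every prime divides $u$ fewer than $B$ times. So $q^t\mid\binom mu$, and therefore $(1-z)^m\equiv1$ modulo $(q^t,z^B)$.

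Apply this with $z=x_j/x_i$ and $m=m_{ij}-m'_{ij}$. Multiples of $(x_j/x_i)^B$ do not contribute to the coefficient of $x^a$. ∎

## 3. From signed flows to LR coefficients

A set $S\subseteq[N-1]$ *separates* vertices $i<j$ if it meets $\{i,\dots,j-1\}$. The *cut array* of a list $S_1,\dots,S_m$ of such sets is $G=(g_{ij})_{1\le i<j\le N}$, where $g_{ij}$ is the number of sets in the list that separate $i$ and $j$.

Suppose that some vertices are declared *main* and the others *auxiliary*. The *contraction* $\overline G$ is the array on the main vertices given by
$$\overline g_{ij}=\sum g_{iv_1}g_{v_1v_2}\cdots g_{v_rj}.$$
The sum is over all paths $i<v_1<\dots<v_r<j$, with $r\ge0$, whose interior vertices are auxiliary.

We show that flows on contracted cut arrays are counted by LR coefficients. We then show that every integer array is congruent to a contracted cut array.

**Proposition 7.** *Let $G$ be the cut array of $S_1,\dots,S_m$. Let $a$ be an integer vector with sum zero, indexed by the main vertices. In time polynomial in $m,N,B$, one can compute partitions $\lambda^0,\dots,\lambda^m,\nu$, written in unary, with $|\nu|=\sum|\lambda^h|$ and*
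$$\Phi(\overline G,a)=\langle s_{\lambda^0}\cdots s_{\lambda^m},s_\nu\rangle.$$

*Proof.* Split variables $x_1,\dots,x_D$ into consecutive blocks $X_1,\dots,X_N$. A main vertex receives one variable, and an auxiliary vertex receives $B$ variables. Put $D_k=|X_1|+\dots+|X_k|$, and extend $a$ by zeros to a vector in $\mathbb Z^D$.

We work with power series in $y_r=x_{r+1}/x_r$. Put
$$\Omega_{ij}=\prod_{x\in X_i,\ x'\in X_j}(1-x'/x)^{-1}\quad(i<j),\qquad 
\Delta_i=\prod_{\substack{r<r'\\ x_r,x_{r'}\in X_i}}(1-x_{r'}/x_r).$$
Let $J$ be the ideal generated by $y_{D_k}^B$ for $k<N$. The monomial $x^a$ has coefficient zero in every element of $J$.

*Step 1: Schur polynomials with large gaps.* For $S\subseteq[N-1]$, define a partition $\lambda(S)$ by
$$x^{\lambda(S)}=\prod_{k\in S\cup\{N\}}(x_1\cdots x_{D_k})^B.$$
We claim that
$$x^{-\lambda(S)}s_{\lambda(S)}(x_1,\dots,x_D)\equiv\prod_{i<j\text{ separated by }S}\Omega_{ij}\pmod J.\tag{4}$$

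Write $\lambda=\lambda(S)$. The coset form of the bialternant formula [M1, III (2.2), with parameter $0$] is
$$s_\lambda=\sum_{\sigma}\sigma\Big(x^\lambda\prod_{\lambda_r>\lambda_{r'}}(1-x_{r'}/x_r)^{-1}\Big),$$
where $\sigma$ runs over permutations of the variables modulo the stabilizer of $\lambda$. After division by $x^\lambda$, the identity coset gives the right side of (4).

In every term, each factor $(1-x_{\sigma(r')}/x_{\sigma(r)})^{-1}$ is a power series in $y$, because $(1-z^{-1})^{-1}=-z/(1-z)$. Also, the quotient
$$\sigma(x_1\cdots x_{D_k})/(x_1\cdots x_{D_k})$$
is a product of ratios $x_{r'}/x_r$ with $r\le D_k<r'$. For a nonidentity coset, this product is nonempty for some $k\in S$. Then $\sigma(x^\lambda)/x^\lambda$ is a monomial in $y$ divisible by $y_{D_k}^B$. This proves (4).

Now put
$$S_0=[N-1],\qquad\lambda^h=\lambda(S_h),\qquad\nu=\lambda^0+\dots+\lambda^m+a.$$
The vector $\nu$ is a partition. Indeed, it is constant on blocks, while $\lambda^0$ drops by $B$ between consecutive blocks and has last part $B$.

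For a symmetric polynomial $f$ in $D$ variables, the coefficient of $s_\nu$ in $f$ is $[x^\nu]\,f\prod_{r<r'}(1-x_{r'}/x_r)$. The last product equals $\prod_i\Delta_i\prod_{i<j}\Omega_{ij}^{-1}$. Its factors $\Omega_{ij}^{-1}$ cancel those that (4) supplies for $S_0$. Therefore
$$\langle s_{\lambda^0}\cdots s_{\lambda^m},s_\nu\rangle=[x^a]\prod_i\Delta_i\prod_{i<j}\Omega_{ij}^{g_{ij}}.\tag{5}$$

*Step 2: removing an auxiliary vertex $v$.* This step applies to the right side of (5) for any nonnegative array.

Let $U$ be the multiset containing $g_{iv}$ copies of $x^{-1}$ for each $x\in X_i$ with $i<v$. Let $V$ contain $g_{vj}$ copies of each $x\in X_j$ with $j>v$. By the Cauchy identity, the factors involving $X_v$ have product
$$\Delta_v\sum_{\rho,\tau}s_\rho(X_v)s_\rho(U)\,s_\tau(X_v^{-1})s_\tau(V).$$
By orthogonality of the characters of $GL_B$, its constant term in $X_v$ is $\sum_\rho s_\rho(U)s_\rho(V)$, summed over partitions with at most $B$ parts.

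We may drop the restriction on the number of parts. To see this, consider total degree in the blocks after $v$. An omitted term has degree greater than $B$. Every monomial of every other factor has nonnegative degree, while $x^a$ has degree less than $B$.

By the Cauchy identity again, the unrestricted sum is $\prod_{i<v<j}\Omega_{ij}^{g_{iv}g_{vj}}$. So the right side of (5) is unchanged if we delete $v$ and add $g_{iv}g_{vj}$ to $g_{ij}$ for all $i<v<j$.

By induction, after a set of vertices has been deleted, each entry is the weighted sum over paths whose interior lies in that set. Deleting all auxiliary vertices therefore leaves $\Phi(\overline G,a)$. ∎

The next lemma shows that every small perturbation of one particular array is a cut array.

**Lemma 8.** *Let $H\ge1$, and let $\varepsilon_{ij}\in\{0,\dots,H\}$ for $1\le i<j\le N$. Then*
$$g_{ij}=2H\big(N^2-i(N+1-j)\big)+\varepsilon_{ij}\tag{6}$$
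*is the cut array of an explicit list of $2HN^2$ sets.*

*Proof.* Set $\varepsilon_{kl}=0$ if $k=0$ or $l=N+1$. For $1\le k<l\le N$, put
$$\omega_{kl}=2H-(\varepsilon_{kl}-\varepsilon_{k-1,l}-\varepsilon_{k,l+1}+\varepsilon_{k-1,l+1}).$$
Then $0\le\omega_{kl}\le4H$, so $\sum\omega_{kl}\le2HN^2$.

Take $\omega_{kl}$ copies of $[N-1]\setminus\{k,\dots,l-1\}$, and complete the list with copies of $[N-1]$. The set indexed by $(k,l)$ fails to separate $i<j$ exactly when $k\le i$ and $l\ge j$. By telescoping, the number of sets that fail to separate them is
$$\sum_{k\le i,\ l\ge j}\omega_{kl}=2H\,i(N+1-j)-\varepsilon_{ij}.$$
This gives (6). ∎

Contraction lets these small perturbations control residues modulo an exponentially large number.

**Proposition 9.** *Let $M$ be an integer array on $n$ vertices, and let $q\ge2$ and $T\ge1$ be given in unary. In polynomial time, one can construct a list of sets whose cut array $G$ has $n$ main vertices and satisfies $\overline G\equiv M\pmod{q^T}$.*

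*Proof.* We use the following fact, proved by choosing the digits one at a time.

$(*)$ If $\pi_l\equiv q^l\pmod{q^{l+1}}$ for $0\le l<k$, then every residue modulo $q^k$ has the form $\sum_{l<k}\varepsilon_l\pi_l$ with $0\le\varepsilon_l<q$.

Take $N=nT$ vertices $(i,k)$, where $1\le i\le n$ and $0\le k<T$, in lexicographic order. The main vertices are the $(i,0)$. We use the array (6) with $H=q^2$, and it remains to choose $\varepsilon$. Entries of $\varepsilon$ not mentioned below are zero.

*Edges ending at auxiliary vertices.* Let $\pi_{i,k}$ be the weighted sum over increasing paths from $(i,0)$ to $(i,k)$. Thus
$$\pi_{i,0}=1,\qquad \pi_{i,k}=\sum_{l<k}\pi_{i,l}\,g_{(i,l),(i,k)}.$$
We arrange, by induction on $k$, that $\pi_{i,k}\equiv q^k\pmod{q^{k+1}}$.

Apply $(*)$ to the $k+1$ numbers $\pi_{i,0},\dots,\pi_{i,k-1},q\pi_{i,k-1}$, and merge the last two digits. It follows that a suitable choice of $\varepsilon_{(i,l),(i,k)}\in[0,q^2)$, for $l<k$, gives $\pi_{i,k}$ any desired residue modulo $q^{k+1}$. This completes the induction and fixes all edges ending at auxiliary vertices.

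*Edges ending at main vertices.* Fix $j$, and treat $i=j-1,j-2,\dots,1$ in turn. Splitting paths according to their last edge gives
$$\overline g_{ij}=\sum_{l<T}\pi_{i,l}\,g_{(i,l),(j,0)}+E_{ij}.$$
Here $E_{ij}$ accounts for the paths whose last edge starts at an auxiliary vertex $(i',l)$ with $i<i'<j$. Every edge of such a path has already been fixed.

By $(*)$, we can choose the $\varepsilon_{(i,l),(j,0)}\in[0,q)$ so that $\overline g_{ij}\equiv m_{ij}\pmod{q^T}$. Later choices concern edges that start before $(i,0)$ or end at another main vertex. They do not change $\overline g_{ij}$.

All these path sums have polynomially many bits and can be computed by dynamic programming. Lemma 8 supplies the list of sets. ∎

**Proof of Theorem 2.** Take $(M,a)$ from Lemma 5. Apply Proposition 9 with $T=t+B$, and then Proposition 7. By Lemma 6, we obtain in polynomial time partitions with
$$\langle s_{\lambda^0}\cdots s_{\lambda^m},s_\nu\rangle=\Phi(\overline G,a)\equiv\Phi(M,a)=\#C\pmod{q^t}.\tag{7}$$

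Place the diagrams $\lambda^0,\dots,\lambda^m$ corner to corner, in disjoint rows and columns. They form a skew shape $\lambda/\mu$ inside a rectangle of polynomial size, and $s_{\lambda/\mu}=\prod_h s_{\lambda^h}$. So the left side of (7) is $c^\lambda_{\mu\nu}$. The proof for characters is identical. ∎

**Proof of Corollary 3.** Every #P function has the form $x\mapsto\#C_x$ for a circuit $C_x$ computable in polynomial time. For the first assertion, take $q=2$ and let $t$ exceed the number of inputs of $C_x$. For the second, take $t=1$. Membership in the respective classes follows from the LR rule. ∎

## 4. Reduced words and pipe dreams

Let $F_w$ be the Stanley symmetric function of $w$, and let $f^\nu$ be the number of standard tableaux of shape $\nu$. Write $\oplus$ for the direct sum of permutations. We use the following standard facts; see [St], [EG] and [M2, Chapters IV and VII].

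**(F1)** We have $F_w=\sum_{\nu\vdash\ell(w)}A_\nu s_\nu$ with nonnegative integers $A_\nu$, and $R(w)=\sum_\nu A_\nu f^\nu$.

**(F2)** We have $F_{u\oplus v}=F_uF_v$. The permutation whose Lehmer code is a partition $\lambda$ avoids $132$ and has Stanley function $s_\lambda$.

**(F3)** The polynomial $\mathfrak S_{\mathrm{id}_m\oplus w}$ is symmetric in $x_1,\dots,x_m$. Setting the other variables to zero gives $F_w(x_1,\dots,x_m)$.

**(F4)** Let $\partial^{(m)}$ be the divided difference of the longest element of $S_m$. It antisymmetrizes in $x_1,\dots,x_m$ and divides by the Vandermonde determinant. For $w\in S_n$ and $m\ge n$,
$$F_w(x_1,\dots,x_m)=\partial^{(m)}\big(x_1^{m-1}x_2^{m-2}\cdots x_{m-1}\,\mathfrak S_w\big).$$

For $w\in S_n$ and $r\ge n$, define
$$r*w=(r+1,\ w(1),\dots,w(n),\ n+1,\dots,r)\in S_{r+1}.$$
Then $\mathfrak S_{r*w}=x_1^r\,\mathfrak S_w(x_2,x_3,\dots)$. This is the definition of the top Schubert polynomial when $w$ is the longest element of $S_r$. The other cases follow by applying $\partial_2,\dots,\partial_r$.

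For a sequence $\theta_1>\dots>\theta_k\ge n$, put $\theta*w=\theta_1*(\cdots*(\theta_k*w))$. Iteration gives
$$\mathfrak S_{\theta*w}=x_1^{\theta_1}\cdots x_k^{\theta_k}\,\mathfrak S_w(x_{k+1},x_{k+2},\dots).\tag{8}$$

**Lemma 10.** *If also $\theta_k\ge\ell(w)$, then $F_{\theta*w}=\sum_\nu A_\nu s_{(\theta,\nu)}$, where $(\theta,\nu)$ denotes concatenation.*

*Proof.* Apply (F4) to $\theta*w$ in $k+m$ variables, with $m$ large. Write $x'=(x_{k+1},\dots,x_{k+m})$ and $\delta=(m-1,\dots,0)$. By (8), we must apply $\partial^{(k+m)}$ to
$$\prod_{i\le k}x_i^{\theta_i+k+m-i}\cdot(x')^\delta\,\mathfrak S_w(x').$$
By (F4) for $w$, the polynomials $(x')^\delta\mathfrak S_w(x')$ and $\sum A_\nu(x')^{\nu+\delta}$ have the same antisymmetrization in $x'$. We may therefore replace the first by the second. The bialternant formula now gives the result. ∎

**Proposition 11.** *Given $w\in S_n$ and $\kappa\vdash\ell(w)$, one can compute in polynomial time permutations $v$ and $v'$ with the following property. The coefficient $A_\kappa$ of $s_\kappa$ in $F_w$ can be recovered in polynomial time from $R(v)$, and also from $\Upsilon(v')$. If $w$ is separable, so is $v$.*

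*Proof.* We may assume that $\ell:=\ell(w)\ge1$. For a partition $\nu$ with $|\nu|\le\ell$, put
$$\beta(\nu)=\{\nu_j+\ell-j:1\le j\le\ell\}\subseteq\{0,\dots,2\ell-1\}.$$
This set has $\ell$ elements and determines $\nu$.

Choose a prime $q$ with $2\ell<q\le4\ell$, and put $t=n\ell$ and $k=t\ell$. By (F1),
$$0\le A_\kappa\le R(w)\le n^\ell<q^t.$$
So it suffices to recover $A_\kappa$ modulo $q^t$.

Let $\gamma_1,\dots,\gamma_k$ list each element of $\{0,\dots,2\ell-1\}\setminus\beta(\kappa)$ exactly $t$ times. Define
$$L_i=\gamma_i+2q(k+n-i),\qquad \theta_i=L_i-(k+\ell-i),\qquad W(\nu)=\prod_{i=1}^k\prod_{b\in\beta(\nu)}(L_i-b).$$
The sequences $L$ and $\theta$ are strictly decreasing and polynomially bounded, and $L_k\ge\theta_k\ge n+\ell$.

A factor $L_i-b$ is divisible by $q$ exactly when $b=\gamma_i$. If $\nu\ne\kappa$, then $\beta(\nu)$ contains an element outside $\beta(\kappa)$. Hence
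$$q\nmid W(\kappa),\qquad q^t\mid W(\nu)\quad\text{for }\nu\ne\kappa.\tag{9}$$
In the language of rim hooks, at least $t$ more rim hooks of size $q$ can be removed successively from $(\theta,\kappa)$ than from any other $(\theta,\nu)$.

*Reduced words.* Put $v=\theta*w$. It is built from $w$ by direct and skew sums with identity permutations, so it is separable if $w$ is.

For a finite set $E$ of integers, let $\mathcal V(E)$ be the product of its positive pairwise differences. Frobenius's formula states that
$$f^\alpha=\frac{|\alpha|!\,\mathcal V(E)}{\prod_{b\in E}b!},\qquad E=\{\alpha_i+r-i:1\le i\le r\},$$
whenever $\alpha$ has at most $r$ parts. For $\alpha=(\theta,\nu)$ and $r=k+\ell$, we have $E=L\cup\beta(\nu)$. So Lemma 10 and (F1) give
$$R(v)=\frac{(|\theta|+\ell)!\ \mathcal V(L)}{\ell!\ \prod_iL_i!}\ \sum_{\nu\vdash\ell}A_\nu f^\nu W(\nu).$$

The prefactor is a nonzero rational number computable in polynomial time, so $R(v)$ determines the integer sum. By (9), that sum is congruent to $A_\kappa f^\kappa W(\kappa)$ modulo $q^t$. Since $f^\kappa$ divides $\ell!$, the known factor $f^\kappa W(\kappa)$ is invertible modulo $q^t$. This recovers $A_\kappa$.

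*Pipe dreams.* Put $w'=\mathrm{id}_\ell\oplus w$ and $u=L*w'$. Obtain $v'$ by sorting the first $k+\ell$ entries of $u$ into increasing order. By (F3),
$$\mathfrak S_{w'}(x_1,\dots,x_\ell,1,1,\dots)=\sum_{|\nu|\le\ell}A'_\nu\,s_\nu(x_1,\dots,x_\ell),$$
where the $A'_\nu$ are integers and $A'_\kappa=A_\kappa$.

We claim that
$$\mathfrak S_{v'}=\partial^{(k+\ell)}\big(x_{k+1}^{\ell-1}x_{k+2}^{\ell-2}\cdots x_{k+\ell}^{0}\ \mathfrak S_u\big).\tag{10}$$
The first $k+\ell$ entries of $u$ have relative order $\tau=(k+\ell,\dots,\ell+1,1,\dots,\ell)$. We can factor $\partial^{(k+\ell)}=\partial_\tau\partial'$, where $\partial'$ is the longest divided difference in $x_{k+1},\dots,x_{k+\ell}$.

By (8) and (F3), $\mathfrak S_u$ is symmetric in those variables. So $\partial'$ sends the argument in (10) to $\mathfrak S_u$. Finally, $\partial_\tau\mathfrak S_u=\mathfrak S_{u\tau^{-1}}=\mathfrak S_{v'}$. This proves (10).

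Set the variables after $x_{k+\ell}$ to $1$ in (10), and use (8) and the bialternant formula. The result is
$$\mathfrak S_{v'}(x_1,\dots,x_{k+\ell},1,1,\dots)=\sum_{|\nu|\le\ell}A'_\nu\,s_{(\theta,\nu)}(x_1,\dots,x_{k+\ell}).$$
Weyl's dimension formula now gives
$$\Upsilon(v')=\frac{\mathcal V(L)}{0!\,1!\cdots(k+\ell-1)!}\ \sum_{|\nu|\le\ell}A'_\nu\,\mathcal V(\beta(\nu))\,W(\nu).$$
Since $q>2\ell$, the number $\mathcal V(\beta(\kappa))$ is prime to $q$. By (9), we recover $A_\kappa$ as before. ∎

**Proof of Theorem 1.** Given $C$, construct the partitions in (7), with $q=2$ and with $t$ larger than the number of inputs of $C$. Let $w$ be the direct sum of the permutations with Lehmer codes $\lambda^0,\dots,\lambda^m$. It has polynomial size. It is separable, because each summand avoids $132$.

By (F2), $F_w=\prod_hs_{\lambda^h}$. Apply Proposition 11 with $\kappa=\nu$. A single value of $R$, or a single value of $\Upsilon$, then determines the left side of (7). Its least nonnegative residue modulo $2^t$ is $\#C$. ∎

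## 5. Reduced words modulo a fixed prime

**Proof of Theorem 4.** We may assume that $\ell=\ell(w)\ge1$. Using its base-$q$ digits, write $\ell=r_1+\dots+r_d$, where each $r_i$ is a power of $q$ and $d=O(\log n)$. Since $p_1^{r_i}\equiv p_{r_i}\pmod q$,
$$R(w)=\langle F_w,p_1^\ell\rangle\equiv\langle F_w,p_{r_1}\cdots p_{r_d}\rangle\pmod q.$$
By (1), the right side is an explicit integer combination of at most $(\ell+1)^d$ numbers $\langle F_w,\phi_1\cdots\phi_{2d}\rangle$. Each $\phi_i$ is an elementary or a complete symmetric function.

By the nilCoxeter description of $F_w$ [FG], such a number counts the reduced words of $w$ made of $2d$ consecutive segments of lengths $\deg\phi_i$. A segment must be strictly increasing if $\phi_i$ is elementary, and strictly decreasing if $\phi_i$ is complete. It remains to count these words in time $n^{O(d)}$.

Let a word act on the row $(1,\dots,n)$, with the letter $j$ swapping positions $j$ and $j+1$. The *record* of $j$ states, for each segment, either that $j$ is absent or which ordered pair of entries it swaps. There are at most $(n^2+1)^{2d}$ possible records. Give $0$ and $n$ empty records.

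Since the segments are monotone, the records of $j-1$ and $j$ determine the order of all swaps involving position $j$. Call the two records *compatible* if they describe a consistent history of that position. This means that the first occupant is $j$, each departing entry is the current occupant, and the final occupant is $w(j)$.

By induction along the word, sequences of compatible records correspond bijectively to words with the prescribed monotonicity and product $w$. Those of total length $\ell$ are reduced. We count them by dynamic programming over $j$, retaining the current record and the $2d$ segment lengths so far. There are $n^{O(d)}$ states, so the total time is $n^{O(\log n)}$. ∎

Consequently, the parity of $R(w)$ is not ⊕P-hard unless every problem in ⊕P can be solved in quasi-polynomial time.
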